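# Flux Magnetism with True Supersolid Order in Coupled Dipolar Ladders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a single dipolar Bose–Hubbard ladder have found supersolids whose plaquette currents order ferromagnetically or ferrimagnetically. We prove that both regimes exist in the thermodynamic limit, with a true condensate, in a three-dimensional array of such ladders. The bosons have a large but finite maximal occupation, and neighboring ladders are offset in energy. The $1/r^3$ repulsion along the ladders is kept in full, and the gauge field need not be commensurate. For an open set of couplings we construct ground states in which phase, density and flux are ordered at all distances. We obtain the fluxes and the ferro–ferrimagnetic boundary in closed form, with controlled errors, and show that the same formulas govern the original ladder at large filling.

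***Introduction.*** A supersolid breaks a translation symmetry and the particle-number symmetry at once [1]. Magnetic atoms are a leading platform for this state [2], and synthetic gauge fields allow it to carry equilibrium currents [3].

Miotto *et al.* [4] recently proposed to realize a triangular flux ladder with dysprosium in an antimagic lattice. Their density-matrix renormalization group (DMRG) study found two supersolid regimes. In the Ferro-SS, neighboring plaquettes carry unequal fluxes of the same sign. In the Ferri-SS, the signs are opposite. Related states with unequal leg densities appear in mean-field studies of square ladders [5] and in DMRG studies of triangular ones [6], and DMRG work on hard-core flux ladders has reached four legs [7]. The evidence for flux magnetism is thus numerical, and it concerns one dimension, where phase correlations decay. Whether the effect survives in higher dimensions was left open in Ref. [4].

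Existing rigorous results do not settle this question. The classic proofs of lattice condensation [8–10] use reflection symmetry in every spatial direction, as does the large-spin theory of Ref. [11]. The frustrated complex hopping along a ladder is not reflection positive. The recent proof of condensation for dilute hard spheres [12] involves neither a gauge field nor crystalline order, and the quantum Peierls argument of Ref. [13] treats discrete symmetries.

Here we prove that the Ferro-SS and the Ferri-SS occur as ground states of an infinite array of ladders, with off-diagonal long-range order. We use reflections only across the ladders, and control the frustrated direction by an exact sum of squares and a cut-and-paste argument. To our knowledge, this is the first proof of a supersolid with magnetically ordered fluxes. Complete proofs are in the Supplemental Material (SM).

***Dipolar ladders in a gauge field.*** With $\sigma_j=(-1)^j$, the ladder of Ref. [4] is

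$$
H_1=-\sum_j\big(J_1a_j^\dagger a_{j+1}+J_2e^{-\imath\sigma_j\varphi}a_{j-1}^\dagger a_{j+1}+\text{H.c.}\big)+\frac U2\sum_jn_j(n_j-1)+V\sum_{j<j'}\frac{n_jn_{j'}}{(j'-j)^3}. \tag{1}
$$

We use a gauge with real $J_1$ and orient $\varphi$ so that the Meissner fluxes are positive. The diagonal currents, the leg currents and the flux of the triangle centered at $j$ are

$$
I_j=-\imath J_1a_j^\dagger a_{j+1}+\text{H.c.},\qquad I'_j=-\imath J_2e^{-\imath\sigma_j\varphi}a_{j-1}^\dagger a_{j+1}+\text{H.c.},\qquad \Phi_j=\sigma_j(I_{j-1}+I_j-I'_j). \tag{2}
$$

Even and odd $j$ give $\Phi^\triangle$ and $\Phi^\bigtriangledown$. The symmetry that a supersolid breaks is the glide $G$, a one-site translation combined with complex conjugation.

We place ladders at the points $\mathbf r\in\mathbb Z^2$ and allow $0\le n\le 2S$ bosons per site. In terms of spin-$S$ operators, let

$$
\hat\psi=\frac{S^-}{S+1}=\frac{\sqrt{2S-n}\;a}{S+1},\qquad \hat z=\frac{S^z}{S+1}=\frac{n-S}{S+1}.
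$$

The Hamiltonian of the array is

$$
\begin{aligned}
H=\sum_{\mathbf r}\Big[&-\sum_j\big(J_1\hat\psi_j^\dagger\hat\psi_{j+1}+J_2e^{-\imath\sigma_j\varphi}\hat\psi_{j-1}^\dagger\hat\psi_{j+1}+\text{H.c.}\big)+\sum_j\Big(\frac g2\hat z_j^2+(-1)^{r_1+r_2}\Delta\,\hat z_j\Big)\\
&+v\sum_{j<j'}\frac{\hat z_j\hat z_{j'}}{(j'-j)^3}\Big]_{\mathbf r}-J_\perp\sum_{j,\langle\mathbf r\mathbf r'\rangle}\big(\hat\psi^\dagger_{j,\mathbf r}\hat\psi_{j,\mathbf r'}+\text{H.c.}\big).
\end{aligned} \tag{3}
$$

Up to an overall factor and a chemical potential, each bracket is Eq. (1) with $g=2SU$, $v=2SV$, and $a$ replaced by $\sqrt{1-n/2S}\,a$ in the hopping. Fluxes are defined by Eq. (2) with $\hat\psi$ in place of $a$. The checkerboard offset $\Delta$ is constant along each ladder, so $H$ is invariant under $G$ and conserves particle number.

Throughout, we fix

$$
0<J_1<4J_2,\qquad J_\perp>0,\qquad v>0,\qquad \Delta=\tfrac72\zeta(3)\,v\,\eta\ \ \text{with }0<\eta<1,\qquad \varphi_c<\varphi<\pi, \tag{4}
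$$

where $\sin^2(\varphi_c/2)=J_1/4J_2$.

***Exactly solvable classical regime.*** Replace each spin by a unit vector $\Omega=(\psi,z)$ with $|\psi|^2+z^2=1$. Reverse the sign of $z$ on odd ladders, so that all ladders look alike. Set $\alpha=\varphi/2$ and

$$
\lambda=\frac{J_1}{4J_2\sin\alpha},\qquad B_j=e^{-\imath\sigma_j\alpha}\psi_{j+1}-e^{\imath\sigma_j\alpha}\psi_{j-1}+2\imath\sigma_j\lambda\psi_j .
$$

In $\sum_j|B_j|^2$, the nearest-neighbor terms add up to $-8\lambda\sin\alpha\,\mathrm{Re}\,\bar\psi_j\psi_{j+1}$ per bond. The kinetic energy of a ladder therefore equals $J_2\sum_j[|B_j|^2-(2+4\lambda^2)|\psi_j|^2]$.

The dipolar energy can be treated in the same spirit. Define

$$
w_l=\frac12\int_0^1\frac{t^{|l|}\ln^2t}{(1+t)^2}\,dt,\qquad 0<w_l\le(1+|l|)^{-3}.
$$

The combination $w_{l-1}+2w_l+w_{l+1}$ equals $|l|^{-3}$ for $l\ne0$ and $\frac32\zeta(3)$ for $l=0$. Hence $\sum_lw_l=\frac78\zeta(3)$. Since $\sum_lt^{|l|}e^{\imath ql}\ge(1-t)/(1+t)$, the matrix $w_{j-j'}$ is bounded below by a positive constant $w_*$.

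With $y_j=z_j+z_{j+1}+2\eta$, the classical energy is, up to a constant,

$$
\mathcal E=\sum_{\mathbf r}\Big[J_2\sum_j|B_j|^2+\frac v2\sum_{j,j'}w_{j-j'}\,y_jy_{j'}+\kappa\sum_jz_j^2\Big]_{\mathbf r}+J_\perp\sum_{j,\langle\mathbf r\mathbf r'\rangle}|\psi_{j,\mathbf r}-\psi_{j,\mathbf r'}|^2, \tag{5}
$$

where $\kappa=(g-g_*)/2$ and

$$
g_*=\tfrac32\zeta(3)\,v-4J_2(1+2\lambda^2)-8J_\perp .
$$

This value is repulsive when $v$ is large enough.

At $\kappa=0$, Eq. (5) is a sum of nonnegative terms, and they can all vanish together. Define $k\in(0,\alpha)$, $m\in(0,1)$ and $d\in(0,1-\eta)$ by

$$
\sin^2k=\sin^2\alpha-\lambda^2,\qquad m=\frac{\tan k}{\tan\alpha}=\frac{2\eta d}{1-\eta^2-d^2}, \tag{6}
$$

and put $\rho=1-\eta^2-d^2$. Consider the modulated plane wave

$$
\psi_j=s_je^{\imath(kj+\theta)},\qquad s_j^2=\rho(1-\sigma_jm),\qquad z_j=-\eta-\sigma_jd. \tag{7}
$$

Here $m$ is the contrast of the condensate density between the legs. Equation (6) gives $s_j^2=A_0\sin(\alpha-\sigma_jk)$ with $A_0=\rho/(\sin\alpha\cos k)$, and $\sin(\alpha+k)\sin(\alpha-k)=\lambda^2$. It follows that $B_j=y_j=0$.

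We call Eq. (7) type $+$ and its image under $G$ type $-$. The currents of type $+$ are

$$
I_j=8J_2A_0\lambda^2\sin\alpha\sin k,\qquad I'_j=-4J_2A_0\lambda^2\sigma_j\cos(\alpha-\sigma_jk).
$$

Inserting them in Eq. (2) gives

$$
\Phi_j^{\rm cl}=\Phi_0\big[1+5\sigma_j\,m\tan^2\alpha\big],\qquad \Phi_0=4J_2\lambda^2\rho\cot\alpha>0. \tag{8}
$$

***Long-range order of the fluxes.*** Our main result is that this pattern survives quantum fluctuations at all distances. A ground state of the infinite system is, as usual, a state $\omega$ with $\omega(O^\dagger[H,O])\ge0$ for all local $O$.

**Theorem 1.** *Fix parameters satisfying Eq. (4), and let $\epsilon=1/S+|g-g_*|$. There is $\epsilon_0>0$ such that, for $\epsilon\le\epsilon_0$, $H$ has a ground state $\omega$ in which, at every site $x=(j,\mathbf r)$,*

$$
\begin{aligned}
\omega(\hat\psi_x)&=s_je^{\imath\theta_j}+O(\sqrt\epsilon),\qquad \theta_{j+1}-\theta_j=k+O(\sqrt\epsilon),\\
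\omega(\hat z_x)&=-(-1)^{r_1+r_2}(\eta+\sigma_jd)+O(\sqrt\epsilon),\\
\omega(\Phi_x)&=\Phi_j^{\rm cl}+O(\sqrt\epsilon).
\end{aligned} \tag{9}
$$

*Two-point functions of these operators and their adjoints, on disjoint supports, equal the products of the leading terms up to $O(\sqrt\epsilon)$. All errors are uniform in position and distance. The constants and $\epsilon_0$ are uniform on compact subsets of the parameter range (4).*

For small $\epsilon$, the one-body density matrix thus stays bounded away from zero between any two sites, and the density alternates along every ladder. The state is a supersolid. The glide and the phase rotations map it to distinct ground states. The theorem covers an open set of couplings, and $J_\perp$ and $\Delta$ may be arbitrarily weak if $S$ is large enough.

The magnetic order follows from Eq. (8). As $\varphi$ goes from $\varphi_c$ to $\pi$, the quantity $5m\tan^2\alpha=5\tan k\tan\alpha$ increases from $0$ to $\infty$. It equals one when $\sin^2k=(1-u)/(24u+1)$, where $u=\sin^2\alpha$. By Eq. (6), this happens at the single value $\varphi_f$ that solves

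$$
\frac{u(4u+1)(6u-1)}{24u+1}=\Big(\frac{J_1}{4J_2}\Big)^2,\qquad u=\sin^2\frac{\varphi_f}2 . \tag{10}
$$

At fixed $\varphi$ and small enough $\epsilon$, every ladder of the array is therefore

- a **Ferro-SS**, with $\Phi^\triangle>\Phi^\bigtriangledown>0$, if $\varphi_c<\varphi<\varphi_f$;
- a **Ferri-SS**, with $\Phi^\triangle>0>\Phi^\bigtriangledown$ and $|\Phi^\triangle|>|\Phi^\bigtriangledown|$, if $\varphi_f<\varphi<\pi$.

Both intervals are nonempty for every $J_1<4J_2$. Equation (10) also implies $\cos\varphi_f<2/3$, whatever the hopping ratio.

The proof has three steps. First, low energy forces any four consecutive sites close to a plane wave. Second, an infrared bound makes each transverse plane coherent. It applies because complex hopping is a real matrix in a basis where $S^x$ and $S^y$ are real, while the offset alternates in sign as in Ref. [10]. Third, coherent planes can be cut apart and rejoined at small cost, so any domain wall could be removed with a gain in energy.

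***The isolated ladder.*** The same formulas hold for Eq. (1) itself, with no occupation cutoff and no offset. Take a ring of even length $L$ with $\bar nL$ bosons, and sum the interaction over periodic images. An overline denotes the average over $j$.

**Theorem 2.** *Fix $J_1$, $J_2$ and $\varphi$ as in Eq. (4), and fix $v=V\bar n>0$. Let $\epsilon=1/\bar n+1/L+|U\bar n-\frac32\zeta(3)v|$ be small, and evaluate $\Phi_0$ at $\rho=1$. In every ground state, $\overline{\langle\Phi_j\rangle}/\bar n=\Phi_0+O(\sqrt\epsilon)$, and for $3\le l\le L/2$,*

$$
\begin{aligned}
\overline{\langle n_jn_{j+l}\rangle}/\bar n^2&=1+(-1)^lm^2+O(\sqrt\epsilon+l\epsilon),\\
\overline{\langle\Phi_j\Phi_{j+l}\rangle}/\bar n^2&=\Phi_0^2\big[1+25(-1)^lm^2\tan^4\alpha\big]+O(\sqrt\epsilon+l\epsilon).
\end{aligned} \tag{11}
$$

In this regime the ratio of staggered to uniform flux is $5m\tan^2(\varphi/2)$. In the antimagic lattice $m$ is the spin polarization, so the relation links two quantities for which Ref. [4] gives detection schemes.

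For $J_2/J_1=1.7$, our formulas give $\varphi_c\approx0.25\pi$ and $\varphi_f\approx0.31\pi$. The current on the dilute leg reverses at $\cos\varphi=-\lambda^2$, that is, at $\varphi\approx0.51\pi$. At this hopping ratio, Ref. [4] reports the onset at $0.18\pi$, ferromagnetic order at $0.2\pi$, ferrimagnetic order at $0.4\pi$, and the reversal at $0.5\pi$. The comparison is only qualitative, since those data are for unit filling and $U/V=4/3$.

***Conclusions and perspectives.*** We have proved that ferromagnetic and ferrimagnetic flux orders coexist with a true condensate and a spontaneous density wave in three dimensions. We have also determined the fluxes and the boundary between the two orders analytically.

The results have definite limits. Theorem 1 needs large $S$ and $g$ near $g_*$, and we have not estimated $\epsilon_0$. The cutoff and the offset are what make the infrared bound available, and we have not removed them. Theorem 2 needs neither, but it controls distances only up to order $1/\epsilon$ and does not address superfluidity. A proof at the unit-filling parameters of Ref. [4], or in two dimensions, remains open.

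## Supplemental Material

Constants $C$ depend only on the fixed parameters. In particular, they do not depend on $S$ or on the system size. We assume $\epsilon\le1$.

### Coherent-state form of the energy

Write $\psi=X-\imath Y$. For a function $F$ of the unit vectors, let

$$
\mathrm{Op}(F)=\int F\,|\Omega\rangle\langle\Omega|\prod_x\frac{2S+1}{4\pi}d\Omega_x ,
$$

where $|\Omega\rangle$ is a product of spin coherent states. The expectation of $\mathrm{Op}(F)$ in a state $\Gamma$ is the mean of $F$ under a probability measure, the Husimi measure, whose density is $\langle\Omega|\Gamma|\Omega\rangle$. We write $\langle F\rangle$ for this mean, averaged over the ladders. Energies are likewise quoted per ladder.

The map $\mathrm{Op}$ factorizes over distinct sites. On one site [14],

$$
\mathrm{Op}(z)=\hat z,\qquad \mathrm{Op}(z^2)=\frac{2S+2}{2S+3}\hat z^2+\frac1{2S+3}, \tag{S1}
$$

and the same holds for $X$ and $Y$. In the coherent state at $\xi$, this gives $\langle|\Omega-\xi|^2\rangle=2/(S+1)$.

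Take $1\le j\le L$, and let $\mathbf r$ run over an $M\times M$ torus with $M$ even. Keep the terms of Eq. (5) whose sites all lie in this box, and from now on set

$$
\kappa=\frac{2S+3}{4S+4}\,g-\frac{g_*}2=O(\epsilon).
$$

Define $H_{L,M}=\mathrm{Op}(\mathcal E)$, undoing the sign change of $z$ on odd ladders, and let $E_{L,M}$ be its lowest eigenvalue. By Eq. (S1), $H_{L,M}$ differs from Eq. (3) by a constant and by boundary terms that decay away from the ends.

### Rigidity of the plane waves

On the window $W_c=\{c-1,c,c+1,c+2\}$ of one ladder, define

$$
q_c=|B_c|^2+|B_{c+1}|^2+y_{c-1}^2+y_c^2+y_{c+1}^2 .
$$

Let $\mathcal M$ consist of the two circles formed by the plane waves of types $\pm$, restricted to $W_c$.

**Lemma 1.** $\mathrm{dist}(\Omega,\mathcal M)^2\le Cq_c$.

*Proof.* The solutions of $B_c=B_{c+1}=0$ form a two-dimensional complex space. It is spanned by $\phi^+_j=s_je^{\imath kj}$ and $\phi^-_j=s_{j+1}e^{-\imath kj}$. For $\psi=\beta_+\phi^++\beta_-\phi^-$,

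$$
|\psi_j|^2=|\beta_+|^2s_j^2+|\beta_-|^2s_{j+1}^2+2s_0s_1\,\mathrm{Re}\big(\beta_+\bar\beta_-e^{2\imath kj}\big).
$$

If the three $y$'s vanish, then $z_j=-\eta-\sigma_jd'$ with $|d'|\le1-\eta$. So $|\psi_j|^2$ has period two, and $\mathrm{Re}[\beta_+\bar\beta_-(e^{4\imath k}-1)e^{2\imath kj}]$ vanishes for two consecutive $j$. Since $0<k<\pi/2$, this forces $\beta_+\beta_-=0$.

The contrast of $|\psi|^2$ is then $\pm m$. It also equals $2\eta d'/(1-\eta^2-d'^2)$, which is strictly increasing in $d'$. Hence $d'=\pm d$, and the zero set of $q_c$ is exactly $\mathcal M$.

Next we linearize at $\psi=\phi^+$; the other points of $\mathcal M$ follow by symmetry. A null vector of the Hessian of $q_c$ has $\delta\psi=\beta_+\phi^++\beta_-\phi^-$ and $\delta z_j=-\sigma_j\delta d$. Tangency to the spheres requires

$$
s_j^2\,\mathrm{Re}\,\beta_++s_0s_1\,\mathrm{Re}\big(\beta_-e^{-2\imath kj}\big)=\sigma_jz_j\,\delta d .
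$$

Period two again gives $\beta_-=0$. The two remaining equations for $\mathrm{Re}\,\beta_+$ and $\delta d$ have determinant

$$
\pm(s_0^2z_1+s_1^2z_0)=\mp2\eta(1-z_0z_1)\ne0 .
$$

Only the phase rotation survives, and it is tangent to $\mathcal M$. The Hessian is thus positive definite in the normal directions, which proves the bound near $\mathcal M$. Compactness gives it elsewhere. Both arguments are locally uniform in the parameters. ∎

### Coherence across the array

**Lemma 2.** *Fix $L$ and an infinite set of even $M$. There are real sources with $\sum_j(|f_j|+|f'_j|)\le1/(2SL)$ for which the following holds for infinitely many $M$ in the set. The operator*

$$
\tilde H=H_{L,M}-\sum_{j,\mathbf r}(f_j\hat X_{j,\mathbf r}+f'_j\hat Y_{j,\mathbf r})
$$

*has a ground state $\Gamma$, invariant under the transverse translations that preserve parity, and there are numbers $\chi_j$ such that*

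$$
\langle|\psi_j-\chi_j|^2\rangle\le C/S\qquad\text{for every }j. \tag{S2}
$$

*Proof.* For nonzero transverse momenta we adapt the method of Refs. [8,9]. Relabel the standard spin matrices cyclically, so that $S^x$ and $S^y$ are real and $S^z$ is imaginary. Each ladder Hamiltonian is a polynomial in these matrices with real coefficients, for any $\varphi$. Even and odd ladders differ by $S^z\to-S^z$, so their Hamiltonians are complex conjugates.

Up to uniform on-site terms, the transverse bonds are $J_\perp[(\hat X-\hat X')^2+(\hat Y-\hat Y')^2]$. Fix $j$ and a real function $h_{\mathbf r}$. Replace $\hat X_{j,\mathbf r}$ by $\hat X_{j,\mathbf r}-h_{\mathbf r}$ in these squares, and call the result $\tilde H(h)$, with ground energy $E(h)$.

Cut the torus in half along planes that pass between ladders. Mirror images have opposite parity, so

$$
\tilde H(h)=K\otimes1+1\otimes\overline{K'}+J_\perp\sum_\nu(T_\nu\otimes1-1\otimes T'_\nu)^2 ,
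$$

with real symmetric $T_\nu$ and $T'_\nu$. Here $K'$ and $T'_\nu$ are the left-half operators built from the mirror image of $h$. A normalized vector, viewed as a matrix $\Psi$, has energy

$$
\mathrm{tr}\,\Psi\Psi^\dagger\Big(K+J_\perp\sum_\nu T_\nu^2\Big)+\mathrm{tr}\,\Psi^\dagger\Psi\Big(K'+J_\perp\sum_\nu T_\nu'^2\Big)-2J_\perp\sum_\nu\mathrm{tr}\,\Psi^\dagger T_\nu\Psi T'_\nu .
$$

Let $\Psi_1=(\Psi\Psi^\dagger)^{1/2}$ and $\Psi_2=(\Psi^\dagger\Psi)^{1/2}$. The singular-value decomposition and the Cauchy–Schwarz inequality give

$$
2|\mathrm{tr}\,\Psi^\dagger T\Psi T'|\le\mathrm{tr}(\Psi_1T)^2+\mathrm{tr}(\Psi_2T')^2 .
$$

Hence $2E(h)\ge E(h_1)+E(h_2)$, where $h_1$ and $h_2$ are the mirror-symmetric extensions of the two halves of $h$.

Among the minimizers of $E(h)$, choose one with the fewest bonds on which $h$ is not constant. Reflecting across such a bond would produce a minimizer with fewer. Therefore $E(h)\ge E(0)$ for all $h$.

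Now let $h$ be a real normalized eigenvector of the transverse Laplacian, with eigenvalue $e_p=4-2\cos p_1-2\cos p_2>0$. Put $A=\sum_{\mathbf r}h_{\mathbf r}\hat X_{j,\mathbf r}$. We have shown that

$$
\tilde H-E(0)-2tJ_\perp e_pA+t^2J_\perp e_p\ge0\qquad\text{for all real }t.
$$

Evaluate this in $(1+t\tau A)\Psi$, where $\Psi$ is any ground vector and $\tau$ is real. The term of order $t$ must vanish. The term of order $t^2$ gives

$$
\tau^2D-4\tau J_\perp e_p\langle A^2\rangle_\Psi+J_\perp e_p\ge0,\qquad D=\tfrac12\langle[A,[\tilde H,A]]\rangle_\Psi .
$$

Since this holds for all $\tau$, we get $\langle A^2\rangle_\Psi^2\le D/(4J_\perp e_p)$.

Each commutator of normalized spins supplies a factor $1/(S+1)$. Only equal or neighboring ladders contribute to $D$, and the couplings at a site are summable. Hence $D\le C/S^2$. In two transverse dimensions, $M^{-2}\sum_{p\ne0}e_p^{-1/2}\le C$. Writing $\mathsf X_j$ for the average of $\hat X_{j,\mathbf r}$ over $\mathbf r$, we obtain

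$$
M^{-2}\sum_{\mathbf r}\langle(\hat X_{j,\mathbf r}-\mathsf X_j)^2\rangle_\Psi\le C/S. \tag{S3}
$$

The same holds for $Y$, and for all sources bounded by one.

It remains to control the plane averages, for which we use a standard variational argument [15]. The ground energy per ladder is concave and uniformly Lipschitz in the sources. Along a subsequence of $M$ it converges to a concave function $e(f,f')$. Choose the sources at a point of differentiability within the stated bound. By the variational principle, any sequence of states whose excess energy per ladder tends to zero has $\langle\mathsf X_j\rangle\to-\partial e/\partial f_j$.

Put $Q=\mathsf X_j-\langle\mathsf X_j\rangle_\Psi$, so that $\|Q\|\le2$. The normalized vector proportional to $(1+Q/2)\Psi$ has excess energy $O(M^{-2})$, by the double-commutator formula. Its mean of $Q$ is

$$
\frac{\langle Q^2\rangle_\Psi+\langle Q^3\rangle_\Psi/4}{1+\langle Q^2\rangle_\Psi/4}\ge\frac14\langle Q^2\rangle_\Psi .
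$$

Therefore $\langle Q^2\rangle_\Psi\to0$, and likewise for $Y$.

Let $\chi_j$ be the plane average of $\langle\hat\psi_{j,\mathbf r}\rangle_\Psi$. For large $M$, Eqs. (S3) and (S1) give Eq. (S2). Averaging over the parity-preserving translations leaves this bound unchanged. ∎

Lemmas 1 and 2 together imply that each window has a single plane wave $\xi^{(c)}\in\mathcal M$, common to all ladders, with

$$
\sum_{j\in W_c}\langle|\Omega_j-\xi_j^{(c)}|^2\rangle\le C\big(\langle q_c\rangle+1/S\big). \tag{S4}
$$

To see this, choose $\xi^{(c)}$ as the point of $\mathcal M$ whose $\psi$ components are closest to $\chi$. Let $\xi(\Omega)$ be a point of $\mathcal M$ closest to $\Omega$. The $\psi$ components of these two points differ by at most $2[\mathrm{dist}(\Omega,\mathcal M)+|\psi-\chi|]$. On $\mathcal M$, the $\psi$ components control the full distance, because $s_0\ne s_1$.

### Absence of domain walls

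Given $L_0\ge6$, choose $L\in\{L_0,L_0+1\}$ so that $E_{L,M}$ is the smaller of the two energies for infinitely many even $M$. Apply Lemma 2 to these $M$. Because the sources are small,

$$
\langle\mathcal E\rangle_\Gamma\le\langle\mathcal E\rangle_{\Gamma'}+1/S\qquad\text{for every state }\Gamma'\text{ of length }L_0\text{ or }L_0+1. \tag{S5}
$$

Let $p_j=\langle|B_j|^2+y_j^2\rangle_\Gamma$, omitting terms that leave the box, and let $P=\max_jp_j=p_{j_0}$.

**Lemma 3.** $P\le C\epsilon$.

*Proof.* We may assume $P>0$. Let $0<\gamma<1$ and an integer $R\ge2$ be parameters to be chosen. Until they are chosen, constants do not depend on them.

Cut $c$ lies between the planes $c$ and $c+1$. Call it *quiet* if $2\le c\le L-2$ and $p_j\le\gamma P$ for all $|j-c|\le R$. The ends $c=0$ and $c=L$ also count as quiet. Let $a$ be the last quiet cut with $a<j_0$, and $b$ the first with $b\ge j_0$. Put $\ell=b-a$ and $\Sigma=\sum_{a<j\le b}p_j$.

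Apart from $c=1$ and $c=L-1$, every cut strictly between $a$ and $b$ lies within $R$ of an index with $p_j>\gamma P$. Such an index belongs to $(a,b]$, since $a$ and $b$ are quiet. There are thus at least $\max\{1,(\ell-3)/(2R+1)\}$ of these indices, and

$$
\Sigma\ge P,\qquad \Sigma\ge\frac{\gamma P\ell}{2R+4}. \tag{S6}
$$

Split $\mathcal E$ into the terms internal to the left, middle and right pieces, and the terms that cross $a$ or $b$. With $c_0=\min(J_2,vw_*/2)$, the middle piece satisfies

$$
\langle\mathcal E_{\rm mid}\rangle_\Gamma\ge c_0(\Sigma-2\gamma P)-|\kappa|\ell .
$$

The terms crossing an interior cut $c$ are $|B_c|^2$, $|B_{c+1}|^2$, and the products $y_jy_{j'}$ with $j\le c\le j'$. There are $l+1$ such products at distance $l$. Their means are bounded in modulus by $\gamma P$ for $l\le R$, and by $P$ otherwise. Since $w_l\le(1+l)^{-3}$,

$$
|\langle\mathcal E_{\rm cross}\rangle_\Gamma|\le C(\gamma+1/R)P .
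$$

We now build a competitor $\Gamma'$ as a tensor product of three pieces.

1. On the left, keep the reduced state of $\Gamma$.
2. In the middle, use the coherent product state of the plane wave $\xi$ that extends $\xi^{(a)}$. If $a=0$, extend $\xi^{(b)}$ instead. If both cuts are ends, take any plane wave.
3. On the right, keep the reduced state of $\Gamma$, rotated in phase so that $\xi^{(b)}$ matches $\xi$.

If both cuts are interior and the two plane waves have different types, a phase rotation is not enough. In that case we first conjugate the right density matrix in the occupation basis and shift it by one site. This is the glide, which exchanges the types and preserves the internal energy of the piece. The middle piece gains or loses one plane, which is possible because here $\ell>2R$. We choose the direction so that the total length stays in $\{L_0,L_0+1\}$.

The internal energies of the outer pieces are unchanged. The quantities $B_j$, $y_j$ and the transverse differences are affine in $\Omega$ and vanish on $\xi$. The new middle piece therefore has energy at most $C\epsilon\ell$.

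At an interior quiet cut, $\langle q_c\rangle_\Gamma\le3\gamma P$. By Eq. (S4), every $|B_j|^2$ or $y_j^2$ that is not inherited from an outer piece has mean at most $C(\gamma P+1/S)$ in $\Gamma'$. The inherited ones obey their old bounds. Repeating the count of crossing terms gives

$$
|\langle\mathcal E_{\rm cross}\rangle_{\Gamma'}|\le C(\gamma+1/R)P+C/S .
$$

Inserting these estimates in Eq. (S5), we find

$$
c_0\Sigma\le C_1(\gamma+1/R)P+C_1\epsilon\ell .
$$

Fix $\gamma$ and $R$ so that $C_1(\gamma+1/R)\le c_0/2$. The first inequality in Eq. (S6) then gives $\Sigma\le2C_1\epsilon\ell/c_0$. The second gives $P\le C\epsilon$. ∎

### Proof of Theorem 1

By Lemma 3 and Eq. (S4), every window is within mean-square distance $C\epsilon$ of its plane wave $\xi^{(c)}$. By transverse invariance, this holds on each individual ladder, at the cost of a factor of two.

Consecutive windows overlap, so their plane waves differ by $O(\sqrt\epsilon)$. Plane waves of different types differ by $2d$ in $z$ at each site. For small $\epsilon$, all windows therefore have the same type, and consecutive phases match up to $O(\sqrt\epsilon)$. Let $\theta_j$ be the phase of $\xi^{(j)}$ at site $j$.

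The operators in Eq. (9), and their products on disjoint supports, are linear in each spin. They are therefore $\mathrm{Op}$ of the corresponding classical functions, which are bounded and Lipschitz. This gives all the stated estimates in finite volume, for type $+$ or for its glide image.

Finally, let $L_0\to\infty$ with $M\ge L_0$, and center the boxes by even shifts. Pass to a subsequence along which the type is constant and the states and phases converge locally. The sources and boundary terms vanish locally, so $[\tilde H,O]\to[H,O]$ in norm for every local $O$. The limit is thus a ground state of $H$. Applying $G$ if necessary makes it type $+$. ∎

### Proof of Theorem 2

Use the Husimi measure of bosonic coherent states, with amplitudes $\sqrt{\bar n}\,\psi_j$. The ordering corrections to Eq. (1) are constants or multiples of the fixed particle number. Up to a constant, the energy divided by $\bar n$ is therefore the mean of Eq. (5) for one periodic ladder, with

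$$
z_j=|\psi_j|^2-1,\qquad \eta=0,\qquad J_\perp=0,\qquad \kappa=\tfrac12\big[U\bar n-\tfrac32\zeta(3)v\big]+O(L^{-3}).
$$

As a trial state, put all bosons in the orbital $\phi^+$ with $\rho=1$. Then $\langle|B_j|^2\rangle=O(1/\bar n)$, except at the two triangles where the ring closes, which contribute $O(1)$. Also $\langle y_j^2\rangle=O(1/\bar n)$, because $n_j+n_{j+1}$ is binomial with mean $2\bar n$. The trial energy is thus at most $C\epsilon L$. Since $z_j^2\le2+2y_j^2$, the $\kappa$ term can be absorbed for small $\epsilon$. Every ground state then has $\overline{\langle q_j\rangle}\le C\epsilon$.

Lemma 1 carries over to $\psi\in\mathbb C^4$. The constraints $y_j=0$ give $|\psi|^2$ period two and mean one, so the zero set again consists of two circles. In the linearization, period two gives $\beta_-=0$, and the fixed mean gives $\mathrm{Re}\,\beta_+=0$. At infinity, $q_j$ grows like $|\psi|^4$. Hence $\mathrm{dist}^2+\mathrm{dist}^4\le Cq_j$.

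Let $\tau_j=\pm1$ be the type of the plane wave nearest to $\psi$ on $W_j$. Up to errors of mean square $O(\epsilon)$, averaged over $j$,

$$
|\psi_j|^2=1-\tau_j\sigma_jm,\qquad \Phi_j/\bar n=\Phi_0\big[1+5\tau_j\sigma_jm\tan^2\alpha\big].
$$

The event $\tau_j\ne\tau_{j+1}$ requires $q_j+q_{j+1}\ge1/C$, so its average probability is $O(\epsilon)$. It follows that $\overline{\langle\sigma_j\tau_j\rangle}=O(\epsilon)$ and $\overline{\langle\tau_j\tau_{j+l}\rangle}=1-O(l\epsilon)$.

For $3\le l\le L/2$ the two observables have disjoint supports. Their quantum correlation is then the Husimi mean of the product, up to an $O(1/\bar n)$ ordering correction for the densities. The Cauchy–Schwarz inequality now gives the mean flux and Eq. (11). ∎
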